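# The Sharp Sobolev Range for Orbital Stability of Circular Vortex Filaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aiki and Higaki proved that closed circles, and circular arcs of angle $\theta\le\pi$, are orbitally stable in $H^2$ under the Localized Induction Equation, with a two-sided linear estimate for all admissible data. We settle the corresponding questions in $H^\sigma$ for every $\sigma\ge0$. Orbital stability holds if and only if $\sigma\notin(1,3/2)$, and inside this gap there is norm inflation. The linear estimate holds for all data if and only if $\sigma\in[0,1/2)\cup\{1,2\}$. For every other stable exponent we prove a nonlinear bound, uniform in time, and show that it is attained.

## 1 Introduction

We consider vortex filaments governed by the Localized Induction Equation
$$x_t=x_s\times x_{ss},\qquad |x_s|=1. \tag{LIE}$$
Let $Q^\alpha$ be the rotation about $e_3$ by the angle $\alpha$. After scaling, the circular filament is $x^*(s,t)=Q^se_1+te_3$. It is a closed circle for $s\in\mathbb R/2\pi\mathbb Z$ and an arc for $s\in[0,\theta]$.

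Aiki and Higaki [1] showed that, for the circle and for arcs with $\theta\le\pi$, the $H^2$-distance from the orbit of $x^*$ stays comparable to its initial value. Their proof combines the bending energy with the fluid impulse, so it is tied to that norm. We determine what happens in every Sobolev norm.

Our upper bounds use a one-parameter family of conserved quantities: the length of the rear track of a bicycle of length $1/\kappa$ whose front wheel follows the filament. It controls the part of the perturbation at frequencies above $\kappa$. Our lower bounds use $N$ nearly identical solitons that focus at one point.

### 1.1 Overview of the Results

**Closed circles.** A curve $x\in H^4(\mathbb R/2\pi\mathbb Z)^3$ is *admissible* if $|x_s|=1$. The orbit $\mathsf S$ consists of the translates of the curves $Q^{s+\alpha}e_1$. We put $\ell=2\pi$.

**Circular arcs.** Let $0<\theta\le\pi$. A unit-speed curve $x\in H^4(0,\theta)^3$ is *admissible* if
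$$x_s=Q^se_2,\qquad x\cdot x_s=0,\qquad x_s\times x_{sss}=0\qquad\text{at }s=0,\theta.$$
The first condition is the boundary condition for (LIE). The orbit is $\mathsf S=Q^se_1+\mathbb Re_3$, enlarged by translations along $e_1$ when $\theta=\pi$. We put $\ell=2\theta$ and extend $x$ to $\mathbb R$ by repeated reflection in the normal planes at its endpoints. The extension lies in $H^4_{\rm loc}$, and reflection preserves (LIE).

These are the two settings of [1]. In both, an admissible datum $x_0$ has a unique solution $x\in C(\mathbb R;H^4)\cap C^1(\mathbb R;H^2)$, which remains admissible [1, Theorems 2.1 and 3.1]. Negative times are covered by the symmetry $x(s,t)\mapsto\operatorname{diag}(1,1,-1)\,x(s,-t)$.

In both settings $x(s+\ell)=Q^\ell x(s)$. With $\mathbb T=\mathbb R/\ell\mathbb Z$, define
$$d_\sigma(x)=\inf_{y\in\mathsf S}\|Q^{-s}(x-y)\|_{H^\sigma(\mathbb T)}.$$
For circles this is equivalent to the usual $H^\sigma$-distance. For arcs it is equivalent to the $H^\sigma(0,\theta)$-distance when $\sigma\le4$ and $\sigma-\frac12\notin\mathbb Z$. At the other exponents it also encodes the compatibility conditions at the endpoints.

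The filament is *orbitally stable in $H^\sigma$* if $\sup_td_\sigma(x(t))\to0$ as $d_\sigma(x_0)\to0$. The stability theorem of [1] is the case $\sigma=2$ of the estimate
$$C^{-1}d_\sigma(x_0)\le d_\sigma(x(t))\le C\,d_\sigma(x_0),\qquad t\in\mathbb R. \tag{1.1}$$

**Theorem 1.** *Consider the closed circle or an arc with $0<\theta\le\pi$, and let $\sigma\ge0$.*

1. *The filament is orbitally stable in $H^\sigma$ if and only if $\sigma\notin(1,\frac32)$. If $1<\sigma<\frac32$, then for each $\varepsilon>0$ there are a smooth admissible datum and a time $t\in(0,\varepsilon)$ with $d_\sigma(x_0)\le\varepsilon$ and $d_\sigma(x(t))\ge1/\varepsilon$.*
2. *Estimate (1.1) holds for all admissible data in some $d_\sigma$-neighborhood of $\mathsf S$ if and only if $\sigma\in[0,\frac12)\cup\{1\}\cup[\frac32,\infty)$. It then holds on every $d_\sigma$-bounded set.*
3. *Estimate (1.1) holds for all admissible data, with one constant, if and only if $\sigma\in[0,\frac12)\cup\{1,2\}$.*

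The next theorem gives quantitative bounds without any smallness assumption.

**Theorem 2.** *Let $\sigma\ge0$, $\sigma\notin(1,\frac32)$, and write $D_\sigma=d_\sigma(x_0)$. There is $C=C(\sigma,\ell)$ such that every admissible solution satisfies*
$$\sup_{t\in\mathbb R}d_\sigma(x(t))\le C(D_\sigma+E_\sigma), \tag{1.2}$$
*where*
$$E_\sigma=\begin{cases}
0,&0\le\sigma<\frac12,\ \ \sigma=1,\ \ \sigma=2,\\
D_1^2\log^{1/2}(2+1/D_1),&\sigma=\frac12,\\
D_1^{3-2\sigma},&\frac12<\sigma<1,\\
D_\sigma\exp(CD_\sigma^2),&\sigma=\frac32,\\
D_1^{2-\sigma}D_\sigma^{(\sigma-1)/(2\sigma-3)},&\frac32<\sigma<2,\\
D_2^{2\sigma-3},&\sigma>2.
\end{cases}$$
*In each of the last five cases the bound is attained: along a sequence of smooth data and times, $d_\sigma(x(t))/D_\sigma\to\infty$ and $d_\sigma(x(t))\ge C^{-1}E_\sigma$. For $\sigma=\frac32$ this holds with a smaller constant in the exponential. For $\sigma<1$ one can also arrange $D_\sigma\to0$.*

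For $\pi<\theta<2\pi$, the solution constructed in [1] is not an arc but approaches the orbit smoothly as $t\to-\infty$. Those arcs are therefore unstable in all of these norms.

### 1.2 Contribution and Related Results

**Stability of arcs and circles.** The nonlinear $H^2$ theory is due to Aiki [2] and to Aiki and Higaki [3, 1]. Our case $\sigma=1$ is Hurwitz's Fourier proof of the isoperimetric inequality combined with conservation of the impulse, and it is close to the low-frequency analysis in [3, 1]. Jerrard and Smets [4] proved an $L^2$ estimate for the tangent vector, modulo translation of $s$, near any smooth solution on bounded time intervals. What is new here is the treatment of the exponents $\sigma\ne1,2$.

**Conserved quantities.** The extraction of fractional Sobolev bounds from a Lax pair follows Koch and Tataru [5] and Killip, Vişan and Zhang [6]. Section 3.4 adapts their idea so that the bound vanishes on the orbit. The relations among the bicycle equation, its monodromy, the rear-track length and (LIE) are developed by Bor, Levi, Perline and Tabachnikov [7]. We add a coercivity estimate for the rear-track length that needs no smallness.

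**Focusing solitons.** Matrix formulas of the type used in Section 4 appear in [8]. Our example was suggested by the large-order asymptotics of multiple-pole solitons in [9, 10], although the proof does not use them.

Section 2 treats $\sigma=1,2$. Section 3 proves the other upper bounds, and Section 4 constructs the examples.

**Notation.** Implicit constants in $\lesssim$ and $\approx$ depend only on $\sigma$ and $\ell$. A prime denotes $\partial_s$. On $\mathbb T$ we write $f=\sum\hat f(\xi)e^{i\xi s}$, with $\xi\in\frac{2\pi}\ell\mathbb Z$, and $\|f\|_r^2=\ell\sum\langle\xi\rangle^{2r}|\hat f(\xi)|^2$. The $L^2$ norm is $\|\cdot\|$. The operators $P_{\le\kappa}$ and $P_{>\kappa}$ are sharp frequency cutoffs.

## 2 Common Setting for Arcs and Circles

Set
$$v=x_s,\qquad u=Q^{-s}v,\qquad J=e_3\times{},\qquad \nabla=\partial_s+J.$$
Then $v_t=v\times v_{ss}$, and $u$ is $\ell$-periodic. Let $\mathbb E$ be the set of horizontal unit vectors. For arcs put $a=e_2$. For circles let $a=a(t)$ be a point of $\mathbb E$ nearest to the mean of $u$. With $h=u-a$ we have
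$$d_\sigma(x)\approx\|h\|_{\sigma-1}. \tag{2.1}$$
Indeed, $\nabla Q^{-s}(x-y)=u-b$, where $b=Q^{-s}y_s\in\mathbb E$. The operator $\nabla$ is elliptic, and its kernel corresponds to the allowed translations. The only exception is the direction $e_2$ for the semicircle, and that component of $x-y$ is odd and has mean zero.

Since $|u|=|a|=1$, we also have
$$\|h\|^2=-2\int h\cdot a,\qquad\text{hence}\qquad d_1(x)^2\lesssim d_\sigma(x). \tag{2.2}$$

Writing $f^{\mathbb C}=f_1+if_2$, define
$$\mathcal P[f,g]=\ell\operatorname{Re}\sum_{\xi\ne-1}\frac{\widehat{f^{\mathbb C}}(\xi)\,\overline{\widehat{g^{\mathbb C}}(\xi)}}{1+\xi},\qquad \mathcal P[f]=\mathcal P[f,f],\qquad \mathcal D[f]=\|f\|^2-\mathcal P[f].$$
For $b\in\mathbb E$, Parseval's identity gives
$$\mathcal P[\nabla f,\nabla g]=\int e_3\cdot(f\times\nabla g),\qquad \mathcal P[b,g]=\int b\cdot g,\qquad |\mathcal P[f,g]|\lesssim\|f\|\|g\|_{-1}. \tag{2.3}$$
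Thus $\mathcal P[u]$ and $\|\nabla u\|^2$ are multiples of the impulse and the bending energy. Both are conserved [1, Lemmas 2.2 and 3.2].

**Lemma 2.1.** *If $|f|=1$, then $\mathcal D[f]\approx\min_{b\in\mathbb E}\|f-b\|^2$. Moreover, $\mathcal D[f-b]=\mathcal D[f]$ for $b\in\mathbb E$.*

*Proof.* The form $\mathcal D$ gives weight $1$ to $f_3$ and to the mode $\xi=-1$ of $f^{\mathbb C}$. It gives weight $\xi/(1+\xi)$ to the other modes. Since $\ell\le2\pi$, no frequency lies in $(-1,0)$. So $\mathcal D[f]$ is comparable to the squared distance from $f$ to the horizontal constants. Finally, $|f-b/|b||\le2|f-b|$ when $|f|=1$ and $b\neq0$. ∎

**Proposition 2.2.** *We have $\|h(t)\|\approx\|h(0)\|$ and $\|h(t)\|_1\approx\|h(0)\|_1$.*

*Proof.* By reversibility it suffices to prove the upper bounds. For circles the first one follows from Lemma 2.1.

For arcs, $u(-s)=\operatorname{diag}(-1,1,-1)u(s)$, so the mean of $u$ is parallel to $e_2$ and $\mathcal D[u]\approx\min_\pm\|u\mp e_2\|^2$. If $\|h(0)\|$ is small, continuity in time keeps $u$ near $+e_2$. Otherwise use $\|h(t)\|\le2\sqrt\ell$.

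The second bound follows from the first and the conservation of
$$\|\nabla u\|^2-\ell=\|h'\|^2+2\int h'\cdot Jh-\|h_3\|^2.\qquad∎$$

## 3 Upper Bounds

### 3.1 The Bicycle Equation

For $\kappa>0$, consider periodic solutions $n:\mathbb T\to S^2$ of
$$\nabla n=\kappa(u-cn),\qquad c=u\cdot n, \tag{3.1}$$
and put $\Gamma=\int_{\mathbb T}c\,ds$. The rear track $x-Q^sn/\kappa$ has velocity $cQ^sn$ and signed length $\Gamma$.

**Lemma 3.1.** *The set of values of $\Gamma$ on periodic solutions of (3.1) is independent of $t$. It contains at most one positive number.*

*Proof.* Let $\mathsf M(b)$ be the combination of the Pauli matrices with coefficients $b_j$, so that $\mathsf M(b)\mathsf M(\tilde b)=b\cdot\tilde b+i\mathsf M(b\times\tilde b)$. The equation $v_t=v\times v_{ss}$ is the compatibility condition of the classical Lax system
$$\psi_s=\tfrac12\mathsf M(\kappa v)\psi,\qquad \psi_t=\tfrac12\mathsf M(\kappa\,v\times v_s-i\kappa^2v)\psi. \tag{3.2}$$
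The map $\psi\mapsto e^{i\ell\mathsf M(e_3)/2}\psi(\cdot+\ell,\cdot)$ acts on the two-dimensional space of joint solutions and has determinant $1$.

Let $\mathbf n(\psi)\in S^2$ have components $\psi^*\mathsf M(e_j)\psi/|\psi|^2$. At any fixed time, the solutions of (3.1) are exactly the fields $Q^{-s}\mathbf n(\psi)$, and $(\log|\psi|^2)'=\kappa c$. Such a field is periodic precisely when $\psi$ is an eigenvector of the map above. If the eigenvalue is $z$, then $\kappa\Gamma=\log|z|^2$. ∎

From now on $\kappa_0$ is a large constant and $\varepsilon_0$ a small one, both depending only on $\ell$. Define
$$K_\kappa(f)^2=\ell\sum_\xi\min(1,\langle\xi\rangle/\kappa)^2|\hat f(\xi)|^2.$$
For $\kappa\ge\kappa_0$ put $c_*=\sqrt{1-\kappa^{-2}}$. Let $\Omega$ be the rotation about $e_3$ such that $\Omega^{-1}=c_*+\kappa^{-1}J$ on horizontal vectors.

For a periodic solution $n$, any $b\in\mathbb E$, and $g=n-b$, we have
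$$u-\Omega^{-1}b=(c_*+\kappa^{-1}\nabla)g+(c-c_*)n, \tag{3.3}$$
$$2c_*(c_*-c)=(c-c_*)^2+\kappa^{-2}\big(|g'|^2+2g'\cdot Jb+2g'\cdot Jg-g_3^2\big). \tag{3.4}$$
The first identity restates (3.1). The second follows from $c_*^2-c^2=\kappa^{-2}(|\nabla n|^2-1)$. Set
$$\Delta^2=\|c-c_*\|^2+\kappa^{-2}\|n'\|^2.$$

**Lemma 3.2.** *For $\kappa\ge\kappa_0$, every periodic solution of (3.1) satisfies*
$$\|n-\Omega a\|\lesssim\|h\|+\Delta,\qquad K_\kappa(h)\lesssim\Delta+\kappa^{-1}\|h\|,$$
$$\big|2c_*(\ell c_*-\Gamma)-\Delta^2\big|\le\tfrac12\Delta^2+C\kappa^{-2}\|h\|^2.$$

*Proof.* Take $b=\Omega a$. By (3.3), $h$ equals $(c_*+\kappa^{-1}J)g$ up to a term of norm at most $2\Delta$. This gives the first bound. It gives the second as well, because $K_\kappa(f)\le\min(\|f\|,\kappa^{-1}\|f\|_1)$.

Now integrate (3.4). The term $g'\cdot Jb$ drops out, and the last two terms contribute at most $2\kappa^{-1}\Delta\|g\|+\kappa^{-2}\|g\|^2$. The first bound completes the proof. ∎

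**Lemma 3.3.** *If $\kappa\ge\kappa_0$ and $\kappa K_\kappa(h)^2\le\varepsilon_0$, then (3.1) has a periodic solution with $\Delta\lesssim K_\kappa(h)$.*

*Proof.* Write $K=K_\kappa(h)$ and $\tilde u(s)=\kappa\int_s^{s+1/\kappa}u$. Then $\|u-\tilde u\|+\kappa^{-1}\|\tilde u'\|\lesssim K$, and
$$1-|\tilde u(s)|^2=\frac{\kappa^2}2\iint_{[s,s+1/\kappa]^2}|u(s_1)-u(s_2)|^2\lesssim\kappa K^2.$$
Hence $|\tilde u|\ge\frac12$. The field $w=\tilde u/|\tilde u|$ satisfies
$$\|\rho\|\lesssim\kappa K,\qquad\text{where }\rho=\kappa|u-w|+|w'|+|w-a|.$$

Write (3.1) as $n'=X(u,n)$. The function $w\mapsto X(w,\Omega w)$ on $S^2$ vanishes at $a$. It is Lipschitz uniformly in $\kappa$, since $\kappa(I-\Omega)$ is bounded. Thus $|X(w,\Omega w)|\lesssim|w-a|$, and $y=|n-\Omega w|$ obeys
$$y'\le-\tfrac\kappa2\,w\cdot(n+\Omega w)\,y+C\rho.$$
As long as $y\le\frac12$, we have $w\cdot(n+\Omega w)\ge2c_*-y\ge1$, so on $[0,\ell]$
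$$y(s)\le e^{-\kappa s/2}y(0)+C\sqrt{\varepsilon_0}.$$
The period map therefore sends the cap $\{y(0)\le\frac14\}$ into itself. Brouwer's theorem gives a periodic solution with $y'\le-\kappa y/2+C\rho$.

Multiplying by $y$ and integrating gives $\|y\|\lesssim K$. Finally $w\cdot\Omega w=c_*+(1-c_*)w_3^2$, so $|c-c_*|+\kappa^{-1}|n'|\lesssim y+\kappa^{-1}\rho$. ∎

### 3.2 The Case $3/2\le\sigma<2$

**Proposition 3.4.** *If $\kappa\ge1$ and $\kappa K_\kappa(h(0))^2\le\varepsilon_0$, then $K_\kappa(h(t))\lesssim K_\kappa(h(0))$ for all $t$.*

*Proof.* For $\kappa\le\kappa_0$ this is Proposition 2.2. Otherwise take the solution of Lemma 3.3 at time $0$, and a solution with the same $\Gamma$ at time $t$. Lemma 3.2 and Proposition 2.2 give
$$K_\kappa(h(t))+\Delta(t)\lesssim\Delta(0)+\kappa^{-1}\|h(0)\|\lesssim K_\kappa(h(0)).\qquad∎ \tag{3.5}$$

*Proof of (1.2) for $\frac32\le\sigma<2$.* Let $r=\sigma-1$. Then $\|h\|_r^2\approx\int_1^\infty\kappa^{2r-1}K_\kappa(h)^2d\kappa$, and $\kappa K_\kappa(h)$ is nondecreasing in $\kappa$. Call $\kappa$ *good* if Proposition 3.4 applies. The good values contribute $O(D_\sigma^2)$ to the integral at time $t$.

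If $r>\frac12$, every $\kappa\ge\max(1,\kappa_1)$ is good, where $\kappa_1=CD_\sigma^{2/(2r-1)}$. For $1\le\kappa\le\kappa_1$, monotonicity gives
$$K_\kappa(h(t))^2\lesssim\min(D_1^2,\kappa_1\kappa^{-2}).$$
These values contribute $O(D_1^{2-2r}\kappa_1^r)=O(E_\sigma^2)$.

If $r=\frac12$, Chebyshev's inequality shows that the bad values have measure $\beta\lesssim D_\sigma^2$ with respect to $d\kappa/\kappa$. Each interval $[\kappa,2e^\beta\kappa]$ thus contains a good value, and monotonicity gives $\kappa K_\kappa(h(t))^2\lesssim e^\beta$. The bad values contribute $O(\beta e^\beta)$. ∎

### 3.3 The Case $0\le\sigma<1$

Here we use the isoperimetric deficit of the rear track. Define
$$W_\kappa(f)^2=\ell\sum_\xi\min(1,\kappa/\langle\xi\rangle)^2|\hat f(\xi)|^2,\qquad\delta=\|h(0)\|.$$

**Proposition 3.5.** *For all $\kappa\ge1$ and all $t$,*
$$W_\kappa(h(t))^2\lesssim W_\kappa(h(0))^2+\min(\kappa\delta^4,\delta^2). \tag{3.6}$$

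*Proof.* The norms $W_\kappa$ with $\kappa\le\kappa_0$ are equivalent, so assume $\kappa\ge\kappa_0$. By Proposition 2.2 we may also assume $\kappa\delta^2\le\varepsilon_0$.

By (3.5) and Lemma 3.2, there are periodic solutions at times $0$ and $t$ with the same $\Gamma$ and with $\Delta+\|n-\Omega a\|\lesssim\delta$. At either time, let $b\in\mathbb E$ be such that $g=n-b$ satisfies $\|g\|\lesssim\delta$. Then
$$\|g'\|\lesssim\kappa\delta,\qquad\|g\|_{L^\infty}^2\lesssim\kappa\delta\|g\|.$$
By (3.4), $c-c_*=f'+\rho$, where $f=-c_*^{-1}\kappa^{-2}g\cdot Jb$ and $\|\rho\|_{L^1}\lesssim\delta^2$. Thus (3.3) reads
$$u-\Omega^{-1}b=(c_*+\kappa^{-1}\partial_s)g+(\kappa^{-1}Jg+f'b)+(f'g+\rho n).$$
In the norm $W_\kappa$, the first term is comparable to $\|g\|$ and the second is $O(\kappa^{-1}\|g\|)$. The third has $L^1$ norm $O(\delta^2)$, and $W_\kappa\lesssim\sqrt\kappa\,\|\cdot\|_{L^1}$. Hence
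$$W_\kappa(u-\Omega^{-1}b)+\sqrt\kappa\,\delta^2\approx\|g\|+\sqrt\kappa\,\delta^2. \tag{3.7}$$

Put $\bar c=\Gamma/\ell=c_*+O(\delta^2)$ and $\gamma=c-\bar c$. Then
$$\|\gamma\|\lesssim\delta,\qquad\|\gamma\|_{L^1}\lesssim\kappa^{-1}\delta+\delta^2,\qquad\|\gamma\|_{-1}\lesssim\kappa^{-2}\|g\|+\delta^2.$$
The quantity $\mathcal I=\ell\bar c^2-\mathcal P[u]+\ell\kappa^{-2}$ takes the same value at both times. We now expand it.

We have $u=cn+\kappa^{-1}\nabla n$, and both summands lie in the range of $\nabla$. Their cross term in (2.3) vanishes. Using $g\cdot b=-|g|^2/2$, we obtain
$$\mathcal P[u]=\mathcal P[cn]+\kappa^{-2}\Big(\ell-\|g_3\|^2-\int|g|^2\,g'\cdot Jb\Big),$$
$$\ell\bar c^2-\mathcal P[cn]=\bar c\int c|g|^2-\mathcal P[cg+\gamma b].$$
The cubic terms satisfy
$$\kappa^{-2}\int|g|^2|g'|+\int|\gamma||g|^2\lesssim(\delta^2+\kappa\delta^3)\|g\|\lesssim\sqrt\kappa\,\delta^2\|g\|.$$
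By (2.3) and the embedding $L^1\subset H^{-1}$,
$$|\mathcal P[cg]-\mathcal P[\bar cg]|\lesssim\|g\|\|\gamma g\|_{L^1}\lesssim\delta\|g\|^2,\qquad|\mathcal P[cg,\gamma b]|\lesssim\|g\|\|\gamma\|_{-1}.$$
Also $|\mathcal P[\gamma b]|\lesssim\|\gamma\|_{-1}^2$, because $|\hat\gamma|$ is even and the even part of $(1+\xi)^{-1}$ is $O(\xi^{-2})$. Altogether,
$$\mathcal I=\bar c^2\,\mathcal D[g]+O\big((\kappa^{-2}+\delta)\|g\|^2+\sqrt\kappa\,\delta^2\|g\|+\delta^4\big).$$

Choose $b$ nearest to $n$ at each time. Lemma 2.1 yields
$$\min_{b\in\mathbb E}\|n(t)-b\|\lesssim\|n(0)-\Omega a(0)\|+\sqrt\kappa\,\delta^2.$$
Now apply (3.7) at both times. Since $\delta$ is small, $a$ is the point of $\mathbb E$ nearest to the mean of $u$ for arcs too. Hence $W_\kappa(h)\le W_\kappa(u-\Omega^{-1}b)$, and (3.6) follows. ∎

*Proof of (1.2) for $\sigma<1$.* For $\sigma=0$, take $\kappa=1$ and use (2.2). For $0<\sigma<1$ we have
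$$\|h\|_{\sigma-1}^2\approx\int_1^\infty\kappa^{2\sigma-3}W_\kappa(h)^2d\kappa.$$
The integral of the error term in (3.6) is $O(\delta^4)$, $O(\delta^4\log(2+1/\delta))$ or $O(\delta^{6-4\sigma})$, according as $\sigma<\frac12$, $\sigma=\frac12$ or $\sigma>\frac12$. In the first case it is absorbed by (2.2). ∎

### 3.4 The Case $\sigma>2$

Put $\alpha=\sigma-2$, $d=D_2$, and $\mu=C_0(1+d^2)$ with $C_0$ large. For finite $\Lambda>\mu$ define
$$[f]^2=\int_\mu^\Lambda\kappa^{2\alpha-1}\|P_{>\kappa}f\|^2d\kappa.$$
All constants below are independent of $\Lambda$. We write $f^0$ for the mean of $f$.

Let $\mathbf e,\mathbf w$ be a parallel orthonormal normal frame along $x$, and put $\nu_0=Q^{-s}(\mathbf e+i\mathbf w)$. Then $\nu_0(s+\ell)=e^{-i\omega\ell}\nu_0(s)$ with $|\omega|\le\pi/\ell$. The holonomy $\omega$ can be taken constant in time, since
$$\partial_s(\mathbf e_t\cdot\mathbf w)=\pm v\cdot(v_s\times v_t)=\pm\tfrac12\partial_s|v_s|^2$$
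integrates to zero over a period. The functions $\nu=e^{i\omega s}\nu_0$ and $q=\nu\cdot\nabla u$ are periodic, and
$$\nabla u=\operatorname{Re}(\bar q\nu),\qquad\nabla\nu=i\omega\nu-qu. \tag{3.8}$$
Thus $q$ is the periodic Hasimoto transform. Its norm $\|q\|\lesssim1+d$ is conserved.

**Lemma 3.6.** *At every time, $\|q-q^0\|\lesssim d$ and $[q]+\mu^\alpha d\approx[u']+\mu^\alpha d$.*

*Proof.* We have $\nu_0'=-(\nu_0\cdot u')u-u_3\,u\times\nu_0$, so $\|\nu_0'\|\lesssim d$. This gives first $|\omega|\lesssim d$ and then $\|\nu'\|\lesssim d$. Since $q=\nu\cdot u'+\nu\cdot Ju$, the first claim follows.

Splitting both factors at frequency $\kappa/2$ gives
$$\|P_{>\kappa}(fg)\|\le\|f\|_{L^\infty}\|P_{>\kappa/2}g\|+C\kappa^{-1/2}\|P_{>\kappa/2}f'\|\,\|g\|.$$
Apply this to (3.8) and to $q=\nu\cdot\nabla u$, with $f=u$ or $f=\nu$. With $\eta=\mu^{-1/2}(1+\|q\|)$ we obtain
$$[u']+[\nu']\lesssim[q]+\eta([u']+[\nu'])+\mu^\alpha d,\qquad[q]\lesssim[u']+\eta[\nu']+\mu^\alpha d.$$
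For large $C_0$, the terms containing $\eta$ are absorbed. ∎

**Lemma 3.7.** *We have $[q(t)]\lesssim[q(0)]+\mu^\alpha d$.*

*Proof. Step 1: a conserved series.* For real $\kappa$ with $|\kappa|\ge\mu$, consider
$$p'-i\omega p+\kappa p=\tfrac12(q+\bar qp^2). \tag{3.9}$$
The operator $\mathsf R=\frac12(\kappa+\partial_s-i\omega)^{-1}$ has norm $O(|\kappa|^{-1})$ on $L^2$, and norm $O(|\kappa|^{-1/2})$ from $L^2$ to $L^\infty$. Hence (3.9) has a periodic solution $p=\sum p_j$ with $|p|<1$, where
$$p_1=\mathsf Rq,\qquad p_j=\mathsf R\Big(\bar q\sum_{k+l=j}p_kp_l\Big).$$
Put $F(\kappa)=\int\bar qp=\sum_jF_j(\kappa)$. Each $F_j$ is a $2j$-linear form in $q,\bar q$. It is a sum of at most $C^j$ terms, each containing $2j-1$ factors $\mathsf R$, and its norm on $(L^2)^{2j}$ is at most $C^j|\kappa|^{-j}$.

For $\kappa>0$, equation (3.9) is (3.1) in the stereographic coordinate
$$n=\frac{(1-|p|^2)u-2\operatorname{Re}(\bar p\nu)}{1+|p|^2}.$$
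Here $\Gamma>0$. Integrating $(\log(1+|p|^2))'$ gives $\operatorname{Re}F(\kappa)=\kappa(\ell-\Gamma)$, which is conserved by Lemma 3.1.

If $\tilde p$ is the solution for $-\kappa$, then $(\log(1+p\bar{\tilde p}))'=\frac12(\bar qp+q\bar{\tilde p})$. Hence $F(-\kappa)=-\overline{F(\kappa)}$, and $F(\kappa)-F(-\kappa)$ is conserved.

Fix an integer $M>2\alpha$, and define $b_1,\dots,b_M$ by
$$\mathsf m(z):=\prod_{l=1}^M\frac{z^2}{l^2+z^2}=1+\sum_{l=1}^M\frac{b_l\,l}{l^2+z^2}.$$
Then $\sum b_ll^{-k}=0$ for odd $k$ with $3\le k\le2M-1$. For $\kappa\ge\mu$ we obtain the conserved quantity
$$\|q\|^2+\kappa\sum_lb_l\big(F(l\kappa)-F(-l\kappa)\big)=\ell\sum_\xi\mathsf m\Big(\frac{\xi-\omega}\kappa\Big)|\hat q(\xi)|^2+\sum_{j\ge2}G_j(q), \tag{3.10}$$
where $G_j$ is the contribution of $F_j$.

*Step 2: the higher terms.* If $f_1,\dots,f_{2j}$ have frequencies at most $\Xi$, where $\Xi\ge2\pi/\ell$, then
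$$|G_j(f_1,\dots,f_{2j})|\le C^j\kappa^{1-j}\min(1,\Xi/\kappa)^M\prod\|f_k\|. \tag{3.11}$$
For $\kappa\le8j\Xi$ this follows from Step 1.

For larger $\kappa$, note that each $\mathsf R$ acts on frequencies with $|\xi-\omega|\le2j\Xi$. So $F_j$ is holomorphic for complex $|\kappa|\ge4j\Xi$ and vanishes to order $2j-1$ at infinity. Moreover,
$$\sum_{\xi_1+\dots+\xi_{2j}=0}\prod|\hat f_k(\xi_k)|\le C^j\Xi^{j-1}\prod\|f_k\|.$$
Cauchy's estimate on $|\kappa|=4j\Xi$ therefore bounds the coefficient of $\kappa^{-k}$ in $F_j$ by $C^j(4j\Xi)^{k-j}$ times the product of the norms. Only the powers $k\ge\max(2M+1,2j-1)\ge M+j$ survive in $G_j$. Summing over them proves (3.11).

Now telescope $G_j(q)-G_j(q^0)$ over the truncations $P_{\le\Xi}q$, with $\Xi$ dyadic. Each resulting term has one argument at frequencies in $(\Xi/2,\Xi]$. Since the frequencies sum to zero, a second argument has frequency in $(\Xi/4j,\Xi]$. Thus (3.11) gives
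$$\sum_{j\ge2}|G_j(q)-G_j(q^0)|\lesssim\frac{\|q\|^2}\mu\,S_\kappa(q),\qquad S_\kappa(q)=\sum_{\xi\ne0}\min(1,|\xi|/\kappa)^M|\hat q(\xi)|^2.$$

*Step 3: conclusion.* The value of (3.10) at the constant $q^0$ is a fixed function of $|q^0|^2$. By (3.11), its Lipschitz constant on $[0,\|q\|^2/\ell]$ is $O(\kappa^{-M})$. Also $\ell|q^0|^2=\|q\|^2-\|q-q^0\|^2$ varies in time by $O(d^2)$. Since $|\omega|\le|\xi|/2$ for $\xi\ne0$, conservation of (3.10) yields
$$\|P_{>\kappa}q(t)\|^2\lesssim S_\kappa(q(0))+\kappa^{-M}d^2+C_0^{-1}S_\kappa(q(t)).$$
Integrate against $\kappa^{2\alpha-1}d\kappa$ over $[\mu,\Lambda]$. As $M>2\alpha$, the integral of $S_\kappa(q)$ is $O([q]^2+\mu^{2\alpha}d^2)$. For large $C_0$ the term $[q(t)]^2$ on the right is absorbed. ∎

*Proof of (1.2) for $\sigma>2$.* Combine Lemmas 3.6 and 3.7 and let $\Lambda\to\infty$. This gives
$$\|h(t)\|_{\alpha+1}\lesssim\|h(0)\|_{\alpha+1}+\mu^\alpha d\lesssim D_\sigma+D_2^{2\sigma-3}.\qquad∎$$

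## 4 Instability and Optimality

### 4.1 Focusing Solitons on the Line

In this subsection all norms are taken on $\mathbb R$.

**Proposition 4.1.** *Fix $r>-\frac12$. For every $N\ge2$ there are a time $t_*>0$ and a smooth $S^2$-valued solution $V=e_2+U$ of $V_t=V\times V_{ss}$ with the following properties. The function $U$ and its derivatives decay exponentially in $s$, locally uniformly in $t$. With constants independent of $N$,*
$$\|U(t)\|^2\approx\|U'(t)\|^2\approx\|U(t_*)\|_{\dot H^r}^2\approx N,$$
$$\|U(0)\|^2_{\dot H^r}\ \begin{cases}\lesssim N^{|2r-1|},&0<r<1,\ r\ne\frac12,\\ \lesssim\log N,&r=\frac12,\\ \gtrsim N^{|2r-1|},&r<0\text{ or }r>1.\end{cases} \tag{4.1}$$

*Proof. Step 1: the solution.* Let $A=(A_{jk})_{0\le j,k<N}$ be lower triangular, with $A_{jj}=\frac12+i\epsilon j$ and $A_{jk}=1$ for $j>k$, where $0\le\epsilon\le1/N$. With $\mathbf 1=(1,\dots,1)^T$ we have $A+A^*=\Pi:=\mathbf 1\mathbf 1^*$. Set
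$$T=e^{-sA-itA^2},\qquad R=(I+TT^*)^{-1},\qquad\tilde R=(I+T^*T)^{-1},$$
$$Z=RT=T\tilde R,\qquad q=2\,\mathbf 1^*Z\mathbf 1.$$
Any variation of $T$ gives $\dot Z=R\dot T\tilde R-Z\dot T^*Z$. Also $ZT^*=I-R$ and $T^*Z=I-\tilde R$. It follows that
$$Z_s=A^*Z-R\Pi Z=-ZA+Z\Pi(I-\tilde R), \tag{4.2}$$
$$R_s=RA+A^*R-R\Pi R=Z\Pi Z^*,\qquad\tilde R_s=Z^*\Pi Z,$$
$$iZ_t=A^{*2}Z+R(A\Pi-\Pi A^*)Z.$$
Differentiating the first form of (4.2) gives $iZ_t-Z_{ss}=2R_s\Pi Z$. Therefore $iq_t=q_{ss}+\frac12|q|^2q$. The formulas for $R_s$ and $\tilde R_s$ give
$$M(s):=\int_s^\infty|q|^2=4\,\mathbf 1^*(I-R)\mathbf 1=4\,\mathbf 1^*(I-\tilde R)\mathbf 1\le4|T\mathbf 1|^2. \tag{4.3}$$
In particular $\|q\|^2=4N$. Let $V$ be the tangent of the filament with Hasimoto transform $q$.

For $\epsilon>0$, diagonalizing $A$ turns $q$ into the usual Cauchy-matrix formula for an $N$-soliton with equal amplitudes and distinct velocities. We use the classical description of this filament [11, 12]:

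* After a fixed rotation, $V-e_2$ decays exponentially at both ends, with all derivatives.
* As $t\to\infty$, $V-e_2$ is the sum of the $N$ one-soliton profiles, translated and rotated about $e_2$, up to an error tending to zero in every $W^{k,1}$. The mutual distances tend to infinity.

Our soliton parameters lie in a compact set independent of $N$. Hence $\|U(t_*)\|_{\dot H^r}^2\approx N$ for large $t_*$.

As $\epsilon\to0$, $q(\cdot,0)$ converges with all derivatives in an exponentially weighted norm. So does $U(\cdot,0)$, if the frame is normalized at $s=-\infty$. The norms $\|U'\|^2=4N$ and $\|U\|^2=2\int(1-V\cdot e_2)$ are conserved. It thus suffices to prove $\|U\|^2\approx N$ and (4.1) for $\epsilon=t=0$, and then to take $\epsilon$ small. In that case $q$ is real, and it is even because $Z(-s)=Z(s)^*$.

*Step 2: an exact identity.* Let $B=\operatorname{diag}(j+\frac12)$ and $G=A^2-\frac14I$. Then $B\mathbf 1=A\mathbf 1$ and $BA-AB=G$, so $sGT=TB-BT$. The variation formula gives
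$$s\big(iZ_t-\tfrac14Z\big)=R(sGT)\tilde R+Z(sGT)^*Z=ZB-BZ.$$
Apply $2\,\mathbf 1^*(\cdot)\mathbf 1$, and compare with the sum of the two forms of (4.2). Using (4.3), we get
$$s\big(q''+\tfrac12q^3-\tfrac14q\big)+2q'=q\big(\tfrac12M-N\big).$$
Put $P=s-4N+2(sM)'$ and $W=4(sq)'$. The last equation says $W'=qP$, while $M'=-q^2$ gives $P'=1-qW$.

The curve is planar, with $V'=qV^\perp$ and $(V^\perp)'=-qV$. Hence $y=PV-WV^\perp$ satisfies $y'=V$ and $(|y|^2)'=2P$. From $q(0)=N$ and $M(0)=2N$ we get $|y(0)|=4N$. Therefore
$$|y(s)|^2=(s-4N)^2+4sM(s). \tag{4.4}$$
Moreover, $y(s)=(s\mp4N)e_2+o(1)$ as $s\to\pm\infty$, which gives $\|U\|^2=16N$.

*Step 3: the tail of the curvature.* The functions $\phi_j=L_j(s)e^{-s/2}$, where $L_j$ are the Laguerre polynomials, satisfy $\phi_j(0)=1$ and $\phi_j'=-\frac12\phi_j-\sum_{k<j}\phi_k$. They are therefore the entries of $T\mathbf 1$. The Hille–Hardy formula [13, (5.1.15)] states that
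$$\sum_{j\ge0}z^j\phi_j(s)^2=\frac1{1-z}\exp\Big(-s\frac{1+z}{1-z}\Big)I_0\Big(\frac{2s\sqrt z}{1-z}\Big),\qquad0<z<1.$$
Take $z=e^{-\beta}$ with $0<\beta\le1$, and use $I_0(\zeta)\lesssim\zeta^{-1/2}e^\zeta$. By (4.3),
$$M(s)\lesssim(s\beta)^{-1/2}\exp\big(N\beta-s\tanh(\beta/4)\big).$$
If $\beta=1/(4N-s)\le N^{-1/3}$, the exponent is at most $\frac14+s\beta^3\le5$. Thus
$$M(s)\lesssim\sqrt{(4N-s)/s},\qquad0<s\le4N-N^{1/3}. \tag{4.5}$$
In particular $M(4N)\lesssim N^{-1/3}$, and (4.4) gives $|y(4N)|\lesssim N^{1/3}$.

*Step 4: the modulus of continuity.* We claim that
$$\|V(\cdot+\delta)-V\|^2\lesssim\min(N\delta^2,\ \delta,\ N),\qquad\delta>0. \tag{4.6}$$
The first and third bounds follow from the values of $\|U'\|$ and $\|U\|$. For the second, put $b=-y(0)/4N$. For $0<s_0\le4N$,
$$\int_0^{s_0}|V-b|^2=2\big(s_0-4N-y(s_0)\cdot b\big)\le2\big(|y(s_0)|-(4N-s_0)\big). \tag{4.7}$$

If $\delta\le N^{1/3}$, choose $s_0=4N\delta^2/(1+\delta^2)$. Then $M(s_0)\lesssim1/\delta$ by (4.5). By (4.4), the right side of (4.7) is at most $4\delta^2M(s_0)\lesssim\delta$. So increments inside $(0,s_0)$ contribute $O(\delta)$ to (4.6). Increments inside $(s_0,\infty)$ contribute at most $\delta^2M(s_0)\lesssim\delta$. The negative half-line is symmetric, and increments that cross $0$ or $\pm s_0$ contribute $O(\delta)$.

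If $\delta\ge N^{1/3}$, use (4.7) with $s_0=4N$, together with
$$\int_{4N}^\infty|V-e_2|^2=2y(4N)\cdot e_2\lesssim N^{1/3}.$$
These show that $V$ is within squared $L^2$-distance $O(N^{1/3})$ of a unit step function with three jumps. This proves (4.6).

Integrating (4.6) against $\delta^{-2r-1}d\delta$ gives the upper bounds in (4.1). The lower bounds follow from the logarithmic convexity of $r\mapsto\|U\|_{\dot H^r}$. Use the exponents $\frac34<1<r$ in one case and $r<0<\frac14$ in the other. ∎

### 4.2 Transfer to Arcs and Circles

Let $m\ge2$ be an integer and put $\vartheta=\ell/2m<\pi$. By reflection, a solution of the arc problem with angle $\vartheta$ gives an admissible solution of the original problem. We therefore work on $[0,\vartheta]$.

**Lemma 4.2.** *Let $w(s,t)$ be a smooth unit field with $w=Q^se_2$ at $s=0,\vartheta$. Suppose that near each endpoint $w$ is the unit tangent of a fixed horizontal circle, and that $|w'|\le L\lambda$ and $|w'''|\le L\lambda^3$. Put $f=w_t-w\times w''$ and $|||z|||^2=\|z\|^2+\lambda^{-2}\|z'\|^2$.*

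*For any $t_0$ there is an admissible solution with $v(t_0)=w(t_0)$, and*
$$|||(v-w)(t)|||\le e^{L\lambda^2|t-t_0|}\Big|\int_{t_0}^t|||f|||\,d\tau\Big|.$$

*Proof.* Since $\sin\vartheta\ne0$, a translate of a primitive of $w(t_0)$ is admissible. The difference $z=v-w$ vanishes at the endpoints and solves $z_t=v\times z''+z\times w''-f$. Integration by parts gives
$$\tfrac12\partial_t\|z\|^2=-\int z\cdot(w'\times z')-\int z\cdot f,\qquad\tfrac12\partial_t\|z'\|^2=\int z'\cdot(z\times w''')-\int z'\cdot f'.$$
Gronwall's inequality finishes the proof. ∎

**Lemma 4.3.** *Let $V$ be as in Proposition 4.1, let $r=\sigma-1>-\frac12$, and let $\{t_0,t_1\}=\{0,t_*\}$. If $r<0$, assume $m=2$. Once $\lambda/m$ is large enough, depending on $V$ and $r$, there is an admissible solution with smooth datum such that*
$$D_\sigma^2\approx m\lambda^{2r-1}\|U(t_0)\|_{\dot H^r}^2,\qquad d_\sigma\big(x(t_*/\lambda^2)\big)^2\gtrsim m\lambda^{2r-1}\|U(t_1)\|^2_{\dot H^r}.$$
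*Also $D_1^2\approx mN/\lambda$ and $D_2^2\approx mN\lambda$. The constants are independent of $V$.*

*Proof.* Cut $U$ off smoothly at distance about $\lambda\vartheta/4$ from the origin, and normalize $e_2+U$ to obtain a unit field $\tilde V$. Set
$$w(s,t)=Q^s\tilde V\big(\lambda(s-\vartheta/2),\lambda^2t\big).$$
The residual is
$$f=Q^s\big[\lambda^2(\tilde V_t-\tilde V\times\tilde V'')-2\lambda\tilde V\times J\tilde V'-\tilde V\times J^2\tilde V\big].$$
The last term vanishes where $\tilde V=e_2$. Hence $|||f|||=o(\lambda^{3/2})$ as $\lambda/m\to\infty$. Lemma 4.2 gives a solution that agrees with $w$ at time $t_0/\lambda^2$. At time $t_1/\lambda^2$ its error in $L^2(\mathbb T)$ is $o(\sqrt{m/\lambda})$. By symmetry, and since $\|u-e_2\|$ is small, we have $a=e_2$.

The reflected extension of $Q^{-s}w-e_2$ has period $2\vartheta$. Let $\tilde U=\tilde V-e_2$, and let $\mathcal F$ be the Fourier transform on $\mathbb R$. The coefficient at $\xi=\pi j/\vartheta$ is
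$$\frac{e^{-i\xi\vartheta/2}}{2\vartheta\lambda}\Big[\mathcal F\tilde U(\xi/\lambda)+(-1)^j\operatorname{diag}(-1,1,-1)\,\mathcal F\tilde U(-\xi/\lambda)\Big].$$
The squared $H^r$ norm, divided by $m\lambda^{2r-1}$, is thus a Riemann sum of mesh $\pi/(\vartheta\lambda)$. It converges to a fixed multiple of $\|U\|_{\dot H^r}^2$, because the alternating cross terms vanish in the limit. For $r<0$, the bounded frequencies are negligible since $m=2$ and $r>-\frac12$.

For the lower bound, keep only $\lambda/\Xi\le|\xi|\le\lambda\Xi$ with $\Xi$ large and fixed. There the error contributes $o(m\lambda^{2r-1})$. Finally, translate time, and reverse it if necessary. ∎

*Proof of norm inflation for $1<\sigma<\frac32$.* Here $0<r<\frac12$. Take $t_0=0$, and define $\lambda$ by $m\lambda^{2r-1}=N^{r-1}$. For fixed $N$ we have $\lambda/m\to\infty$ as $m\to\infty$, because $r>0$. For large $m$, Proposition 4.1 and Lemma 4.3 give
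$$D_\sigma^2\lesssim N^{-r},\qquad d_\sigma\big(x(t_*/\lambda^2)\big)^2\gtrsim N^r.$$
Choose first $N$ and then $m$ large. ∎

*Proof that (1.2) is attained for $\sigma\ne\frac12$.* Take $m=2$, take $\lambda$ large depending on $N$, and let $N\to\infty$.

If $\frac12<\sigma<1$ or $\sigma>2$, take $t_0=t_*$. Then
$$D_\sigma^2\approx N\lambda^{2r-1},\qquad d_\sigma(x(t))^2\gtrsim N^{|2r-1|}\lambda^{2r-1}.$$
The ratio diverges since $|2r-1|>1$. The last quantity equals $(N/\lambda)^{3-2\sigma}$ or $(N\lambda)^{2\sigma-3}$, respectively, and is comparable to $E_\sigma^2$. In the first case $D_\sigma$ can be made arbitrarily small.

If $\frac32<\sigma<2$, take $t_0=0$. Then
$$D_\sigma^2\lesssim(N\lambda)^{2r-1},\qquad E_\sigma^2\lesssim(N/\lambda)^{1-r}(N\lambda)^r=N\lambda^{2r-1}\lesssim d_\sigma(x(t))^2,$$
and the ratio diverges since $r<1$. If $\sigma=\frac32$, the same choice gives $D_\sigma^2\lesssim\log N$ and $d_\sigma(x(t))^2\gtrsim N$. ∎

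### 4.3 The Case $\sigma=1/2$

Here the solitons must separate by a distance independent of $\lambda$, so we place them directly on a circle. We use the Bäcklund transformation in the following classical form [12, 14].

Let $x$ be a smooth solution on $\mathbb R\times\mathbb R$, and let $\kappa_1,\dots,\kappa_N$ be distinct numbers with positive real parts. Let $\psi_j\ne0$ solve (3.2) with $\kappa=\kappa_j$, and put $\tau_j=2\operatorname{Re}(1/\kappa_j)$. Then $x-\tau_1\mathbf n(\psi_1)$ solves (LIE). For $j\ge2$, its Lax system is solved by
$$\psi_j+\Big(\frac{1-\kappa_j/\kappa_1}{1+\kappa_j/\bar\kappa_1}-1\Big)\frac{\psi_1\psi_1^*}{|\psi_1|^2}\psi_j.$$
The result of $N$ such steps does not depend on their order.

The result thus has the form $x-\Phi(\mathbf n(\psi_1),\dots,\mathbf n(\psi_N))$, where $\Phi:(S^2)^N\to\mathbb R^3$ is smooth and commutes with rotations. We have
$$|\Phi|\le\sum\tau_j,\qquad\Phi(b,\dots,b)=b\sum\tau_j.$$
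Changing the $j$th argument changes $\Phi$ by at most $2\tau_j$, as one sees by performing that step last.

*Proof that (1.2) is attained for $\sigma=\frac12$.* Take $m=2$ and $\kappa_j=\lambda(1+ij/N)$, with $\lambda$ large depending on $N$. Then $1\le\lambda\tau_j\le2$, and $\lambda\Phi$ is independent of $\lambda$.

Start from the circle $k^{-1}Q^{ks}e_1+kte_3$, with $k$ near $1$. Let $\chi_j^\pm$ be unit eigenvectors of $\mathsf M(\kappa_je_2+ike_3)$ for the eigenvalues $\pm\omega_j$, where $\omega_j=\sqrt{\kappa_j^2-k^2}$. Then (3.2) is solved by
$$\psi_j=e^{-iks\mathsf M(e_3)/2}\big(e^{\zeta_j/2}\chi_j^++e^{-\zeta_j/2}\chi_j^-\big),\qquad\zeta_j=\omega_j(s-\vartheta/2-i\kappa_jt).$$
The field $Q^{-ks}\mathbf n(\psi_j)$ is a smooth step of width $1/\lambda$ with exponential tails. It connects two constants $\mp e_2+O(1/\lambda)$, and its center is
$$s_j(t)=\vartheta/2-(2j/N+o(1))\lambda t.$$
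Let $\varphi(s,t)$ be the value of $\Phi$ on these steps. The transformed filament has tangent $Q^{ks}(e_2-kJ\varphi-\varphi')$.

As $s\to\pm\infty$, the bracket tends to horizontal unit vectors $Q^{\beta_\pm}e_2$. The angles $\beta_\pm=O(N/\lambda)$ depend continuously on $k$. By the intermediate value theorem we can choose $k=1+O(N/\lambda)$ with $k\vartheta+\beta_+-\beta_-=\vartheta$.

Rotate the tangent by $Q^{-\beta_-}$, and cut off its exponential tails near $s=0,\vartheta$. For small $\eta$ and $0\le t\le\eta/\lambda$, all centers stay in the middle third of the interval. Lemma 4.2 then applies with $L=C_N$ and a residual $O_N(e^{-\lambda/C})$. If $\eta=\eta(N)$ is small enough, the error remains exponentially small. We obtain an admissible solution with
$$h=-\varphi'+O(N/\lambda)\quad\text{in }L^2(0,\vartheta),\qquad0\le t\le\eta/\lambda.$$
Since $|\varphi|\le2N/\lambda$, (2.2) gives $\|h\|^2\lesssim N/\lambda$.

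A bump bounded by $C_Ne^{-\lambda|s-s_j|/2}$, with integral $I_j$, has Fourier coefficients
$$\ell^{-1}I_je^{-i\xi s_j}+O_N(|\xi|\lambda^{-2}).$$
Its frequencies $|\xi|>\lambda$ contribute $O_N(1/\lambda)$ to the $H^{-1/2}$ norm. For finitely many such bumps, with mutual distances bounded below independently of $\lambda$, the $H^{-1/2}$ norm of the sum is therefore a fixed multiple of $(\sum|I_j|^2\log\lambda)^{1/2}$, up to $O_N(1/\lambda)$.

At $t=0$, $\varphi'$ is a single bump whose integral has length at least $N/\lambda$. At $t=\eta/\lambda$, it consists of $N$ separated bumps whose integrals have length at most $5/\lambda$. Hence, for large $\lambda$,
$$d_{1/2}\big(x(\eta/\lambda)\big)\lesssim\frac{\sqrt{N\log\lambda}}\lambda,\qquad d_{1/2}(x(0))\gtrsim\frac{N\sqrt{\log\lambda}}\lambda\gtrsim E_{1/2}.$$
Reverse time and let $N\to\infty$. This completes the proof of Theorem 2. ∎

*Proof of Theorem 1.* When $E_\sigma=0$, (1.2) and reversibility give (1.1) for all data.

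For $\sigma\ge\frac32$, the ratio $E_\sigma/D_\sigma$ is bounded on bounded sets. This gives the upper bound in (1.1). The solution then stays in a bounded set, and running it backwards gives the lower bound.

For $\frac12\le\sigma<1$, stability follows from (2.2), since
$$d_\sigma(x(t))\le d_1(x(t))\lesssim D_1\lesssim D_\sigma^{1/2}.$$

Norm inflation for $1<\sigma<\frac32$ was proved in Section 4.2. The remaining negative statements follow from the last part of Theorem 2. ∎
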